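# POSITIVE ASSOCIATION AND THE NUMBER OF TREES IN MINIMAL SPANNING FORESTS

Claude

*Autonomous unpublished manuscript*

Give the edges of a finite graph independent labels, colour some root vertices red or blue, and let every other vertex take the colour of the root to which the minimal spanning forest joins it. We prove that the red set is positively associated, although it is not a monotone function of the labels. We apply this inequality to the question, due to Newman and to Lyons, Peres and Schramm, of whether the number of trees in a minimal spanning forest must be 1 or $\infty$. On any graph whose wired trees have one end, we show that if there are finitely many trees, then each can be singled out by a measurable rule that survives finite changes of the labels. Consequently, on $\mathbb Z^d$ for every $d\ge2$, indistinguishability of the labelled trees implies that their number is 1 or $\infty$, and that long-range order forces connectivity. Indistinguishability itself is not proved here.

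**1. Introduction.** Let $G=(\mathsf V,\mathsf E)$ be an infinite, connected, locally finite graph with i.i.d. uniform labels $U(e)\in[0,1]$. *Invasion* from a vertex grows a tree by repeatedly adding the least edge that leads to a new vertex. The union of all the invasion trees is the *wired minimal spanning forest* $\mathfrak F(U)$. Our reference for it is Lyons, Peres and Schramm [10].

Counting its trees is a central problem. The count also determines the number of ground states of the highly disordered spin glass of Newman and Stein [13]. There is one tree on $\mathbb Z^2$ [1] and on slabs [14], while the forest was recently shown to be disconnected in high dimensions [20]. Newman [12] asked whether the number of trees on $\mathbb Z^d$ is always 1 or $\infty$. This is Question 6.10 of [10], and Conjecture 6.11 there asserts that the trees are indistinguishable.

The usual approaches to such a dichotomy do not apply. In Bernoulli percolation, a finite modification merges infinite clusters, but no finite modification merges two one-ended trees into a one-ended tree. For the wired uniform spanning forest, Wilson's algorithm reduces the count to intersections of independent random walks ([3], Section 9). No similar description of the minimal forest is known.

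Our first theorem supplies a one-sided comparison with independent invasions. Let $H$ be a finite graph with distinct labels, and let $R$ be a set of *roots* meeting every component of $H$. The *rooted minimal spanning forest* consists of the edges of the minimal spanning tree of the graph obtained by identifying $R$ to a point. It joins each vertex $x$ to exactly one root, $\rho(x)$. A random set is *positively associated* if any two bounded increasing functions of it have nonnegative covariance.

THEOREM 1.1 (Association). *Suppose that the labels of $H$ are independent and a.s. distinct, with otherwise arbitrary laws. For every $A\subset R$, the set $\{x;\rho(x)\in A\}$ is positively associated.*

The proof is in Section 2. This is not a direct case of Harris' inequality. On a path $a,x,y,b$ with $R=\{a,b\}$ and $A=\{a\}$, lowering $U([x,y])$ can enlarge the set or shrink it, according to the order of the other two labels. It is also worth comparing with Section 5 of [10], which shows that the negative edge correlations of uniform spanning trees fail for minimal spanning trees.

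For infinite graphs we assume that

$$\text{a.s. every tree of }\mathfrak F(U)\text{ has one end.}\tag{1.1}$$

By Theorem 1.1 of [10], this holds on unimodular quasi-transitive graphs with $\theta(p_c)=0$. The latter condition is now known on $\mathbb Z^d$ for all $d\ge2$ [8, 9, 19], and on all quasi-transitive graphs with $p_c<1$ [15].

For finite $K\subset\mathsf E$, let $U^K$ be obtained by resampling the labels in $K$ independently. Under (1.1), every tree $T$ of $\mathfrak F(U)$ differs by a finite set from exactly one tree $T[U^K]$ of $\mathfrak F(U^K)$ (Lemma 3.1).

A *family* is a set $\mathcal T(U)$ of trees of $\mathfrak F(U)$ such that, for each $x$, the event that the tree of $x$ belongs to $\mathcal T(U)$ is measurable. Call the family *stable* if, for every finite $K$,

$$\mathcal T(U^K)=\{T[U^K];\,T\in\mathcal T(U)\}\qquad\text{a.s.}$$

The family of all trees is an example. A *stable tree* is a stable family with exactly one member.

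THEOREM 1.2 (Selection). *Assume (1.1). If a stable family is finite with positive probability, then it a.s. equals $\{T_1,\dots,T_k\}$ for a deterministic $k\geq 0$ and stable trees $T_1,\dots,T_k$.*

This is proved in Section 3. It requires no symmetry of $G$, and it is not a formal consequence of tail triviality (Example 5.1).

Call a family *virtually equivariant* if there is a finite-index subgroup of $\mathrm{Aut}(G)$ each of whose elements $\gamma$ satisfies $\mathcal T(\gamma U)=\gamma\mathcal T(U)$ a.s. Write $x\leftrightarrow y$ when $x$ and $y$ lie in the same tree.

THEOREM 1.3. *Let $G$ be transitive and unimodular with $\theta(p_c)=0$; for example, let $G=\mathbb Z^d$ with $d\ge2$. Then one of the following holds.*

(a) *The forest is a.s. a single tree.*

(b) *There are a.s. infinitely many trees, and $\inf_{x,y}\mathbf P[x\leftrightarrow y]=0$.*

(c) *There is a virtually equivariant stable tree that a.s. does not span $G$.*

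See Section 4 for the proof. Say that the *labelled trees are indistinguishable* if every virtually equivariant family a.s. contains all the trees or none. This is stronger than the conclusion of Conjecture 6.11 of [10] in two respects: a property may refer to the labels, and it need only be invariant under a finite-index subgroup.

COROLLARY 1.4. *In the setting of Theorem 1.3, suppose that the labelled trees are indistinguishable. Then the number of trees is a.s. 1 or a.s. $\infty$, and it is 1 iff $\inf_{x,y}\mathbf P[x\leftrightarrow y]>0$.*

We have not been able to exclude (c). Thus we reduce Newman's question to indistinguishability, but do not settle it.

The closest earlier results concern models in which components can be merged. Lyons and Schramm [11] proved indistinguishability for insertion-tolerant percolation and deduced that long-range order implies uniqueness; we use their notion of cluster frequency. Timár [16] treated indistinguishability and the number of trees for the free minimal spanning forest when it differs from the wired one, which excludes $\mathbb Z^d$. For indistinguishability in other one-ended forests, see [2, 7].

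The proof of Theorem 1.1 removes one vertex at a time and conditions on its edges. This device is modelled on the conditional correlation inequalities of van den Berg and Kahn [18] and of van den Berg, Häggström and Kahn [17]. We remove the vertices in the order of Prim's algorithm.

**2. Rooted minimal spanning forests on finite graphs.** To carry out an induction, we enlarge the class of boundary conditions.

DEFINITION 2.1 (*Flooding*). Let $H$ be a finite graph with edge labels $U$. A *tap* consists of a vertex, a real time and a colour, red or blue. A finite collection of taps is *admissible* for $U$ if:

- every component of $H$ has a tap;
- taps of opposite colours have different times;
- the edge labels are distinct and differ from all tap times.

Initially all vertices are uncoloured. As time increases, each edge $e$ opens at time $U(e)$, and each tap opens at its own time. When a tap opens in an uncoloured open cluster, the whole cluster takes the colour of the tap. When an edge opens between an uncoloured cluster and a coloured vertex, the whole cluster takes the colour of that vertex. Colours never change.

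Admissibility makes this unambiguous, and every vertex is eventually coloured. Let $A_t$ and $B_t$ be the red and blue sets at time $t$. At each time, an open cluster is either entirely uncoloured or entirely coloured, though it may contain both colours.

A rooted graph is a special case. Delete the roots, and replace each edge $e$ from a root to a nonroot $v$ by a tap at $v$ with time $U(e)$ and the colour of that root. Kruskal's algorithm, with the roots identified, attaches a cluster to a root exactly when flooding colours it, and through the same edge. Hence the final colour of $x$ is the colour of $\rho(x)$.

LEMMA 2.2 (Monotonicity). *Fix the labels. Suppose that one admissible collection of taps is changed into another by making red taps earlier and blue taps later. If $A'_t,B'_t$ are the new red and blue sets, then $A_t\subset A'_t$ and $B_t\supset B'_t$ for all $t$.*

PROOF. We use induction over the finitely many times at which something opens in either system. Suppose that both inclusions hold just before time $t$. Let $C$ be a cluster of the edges with labels less than $t$ that turns red at time $t$ in the first system. Then $C$ is disjoint from $B_{t-}$, and hence from $B'_{t-}$. So if $C$ is already coloured in the second system, it is red there.

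Otherwise, $C$ is uncoloured in both systems just before $t$. If it turns red in the first system through an edge to $A_{t-}$, then that edge also leads to $A'_{t-}$. If it turns red through a tap, then the same tap opens no later than $t$ in the second system, and therefore exactly at $t$. In both cases $C\subset A'_t$.

This proves $A_t\subset A'_t$. Exchanging both the colours and the systems gives $B'_t\subset B_t$. □

LEMMA 2.3 (Elimination). *Choose a tap of least time, with vertex $v$, time $t$ and colour $s$. Delete $v$, its edges and its taps. For each deleted edge $e=[v,w]$ with $w\ne v$, add a tap at $w$ with colour $s$ and time $\max\{t,U(e)\}$. The resulting system is admissible. The original colour of $v$ is $s$, and every other vertex has the same final colour in both systems.*

PROOF. Each component of $H\setminus\{v\}$ either contains a neighbour of $v$ or is a component of $H$, so it has a tap. A new tap time is either $t$, which is used only by colour $s$, or the label of a deleted edge. Admissibility follows.

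Nothing is coloured before time $t$ in either system. At time $t$, the original system gives colour $s$ to the open clusters that contain a tap of time $t$, including the cluster of $v$. With $v$ removed, that cluster is the union of the clusters in $H\setminus\{v\}$ of the neighbours joined to $v$ by labels less than $t$. These neighbours are exactly the vertices that receive new taps of time $t$. Thus the two colourings agree off $v$ at time $t$.

Afterwards, the taps at $v$ have no effect, and an edge that opens from $v$ has the same effect as the tap replacing it. □

THEOREM 2.4. *Fix a deterministic collection of taps. Suppose that the labels are independent and that the taps are a.s. admissible. Then the final red set is positively associated.*

PROOF. We use induction on the number of vertices, the empty graph being trivial. Choose $v,t,s$ as in Lemma 2.3. They are deterministic because the taps are. Let $X$ be the vector of labels of the edges at $v$, and let $f,g$ be increasing functions of the red set.

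Given $X$, the reduced system has deterministic taps and independent labels. By Lemma 2.3 and the induction hypothesis,

$$\mathbf E[fg\mid X]\ge\mathbf E[f\mid X]\,\mathbf E[g\mid X].\tag{2.1}$$

We may restrict each coordinate of $X$ to values that are neither original tap times nor atoms of the law of a remaining label. This is a product set of full measure, and for every $X$ in it the reduced system is a.s. admissible.

The reduced system depends on $X$ only through the times $\max\{t,U(e)\}$ of taps that all have colour $s$. By Lemma 2.2, $\mathbf E[f\mid X]$ and $\mathbf E[g\mid X]$ are both decreasing in $X$ if $s$ is red, and both increasing if $s$ is blue. The coordinates of $X$ are independent, so Harris' inequality [6] shows that these two functions have nonnegative covariance. Taking expectations in (2.1) gives $\mathbf E[fg]\ge\mathbf E[f]\,\mathbf E[g]$. □

PROOF OF THEOREM 1.1. Colour $A$ red and $R\setminus A$ blue, convert the roots into taps, and apply Theorem 2.4. □

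Until invasion from a nonroot $x$ reaches $R$, each edge that it adds is the least edge leaving a set of nonroots. Such an edge belongs to the rooted forest. Therefore

$$\rho(x)\text{ is the first root reached by invasion from }x.\tag{2.2}$$

The next corollary thus says that invasions using the same labels are at least as likely to reach a common root as invasions using independent labels.

COROLLARY 2.5. *Under the hypotheses of Theorem 1.1, for any vertices $x_1,\dots,x_m$,*

$$\mathbf P[\rho(x_1)=\dots=\rho(x_m)]\ge\sum_{r\in R}\prod_{i=1}^m\mathbf P[\rho(x_i)=r].$$

PROOF. Apply Theorem 1.1 with $A=\{r\}$, and sum over $r$. □

**3. Stable families of trees.** Throughout this section we assume (1.1). Call a labeling *regular* if it is injective and all the trees of its forest have one end. We use two facts from [10]:

- the invasion tree of $x$ lies in the tree of $x$ (Proposition 3.3 there);
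- two injective labelings that differ at finitely many edges have forests that differ at finitely many edges (Lemma 3.15 there).

LEMMA 3.1. *Let $U,U'$ be regular labelings that differ at finitely many edges. Each tree $T$ of $\mathfrak F(U)$ has finite symmetric difference with exactly one tree $T[U']$ of $\mathfrak F(U')$, and $T\mapsto T[U']$ is a bijection. If $U''$ is a third such labeling, then $T[U'][U'']=T[U'']$.*

PROOF. Deleting finitely many edges from a locally finite one-ended tree leaves exactly one infinite component, and it contains all but finitely many of the vertices. The forest $\mathfrak F(U)\cap\mathfrak F(U')$ arises from either forest by such a deletion. Its infinite components therefore correspond bijectively to the trees of each. Uniqueness holds because distinct trees are infinite and disjoint, and the last assertion follows from uniqueness. □

PROPOSITION 3.2. *Fix a regular labeling $U$, a tree $T$ of $\mathfrak F(U)$ and a finite set $K\subset\mathsf E$. Let $U'$ agree with $U$ off $K$ and have independent random labels on $K$. If $U'$ is a.s. regular, then for all vertices $x,y$,*

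$$\mathbf P\big[x,y\in T[U']\big]\ge\mathbf P\big[x\in T[U']\big]\,\mathbf P\big[y\in T[U']\big].$$

PROOF. Let $V_n$ be finite sets containing $x,y$ and increasing to $\mathsf V$. Consider the finite graph formed by the edges that meet $V_n$, with labels $U'$. Its roots are its vertices outside $V_n$. Let $\rho_n$ be the resulting root map. The set of roots lying in $T$ is deterministic, so Theorem 1.1 gives

$$\mathbf P[\rho_n(x),\rho_n(y)\in T]\ge\mathbf P[\rho_n(x)\in T]\,\mathbf P[\rho_n(y)\in T].$$

By (2.2), $\rho_n(x)$ lies in the same tree of $\mathfrak F(U')$ as $x$. For all large $n$, the set $V_n$ contains every vertex at which $T$ and $T[U']$ differ. For such $n$,

$$\rho_n(x)\in T\iff\rho_n(x)\in T[U']\iff x\in T[U'].$$

The same holds for $y$, and bounded convergence completes the proof. □

A random variable that is a.s. unchanged by resampling each finite set of labels is independent of each such set, and so is a.s. constant. In particular, a stable family has an a.s. constant number of members. Call a nonempty stable family *minimal* if each of its stable subfamilies is a.s. empty or a.s. the whole family.

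Let $\mathcal T$ be a stable family with $k$ members, where $1\le k<\infty$. Let $\widehat{\mathbf P}$ be the law of $(U,T)$, where $T$ is chosen uniformly from $\mathcal T(U)$. To give these pairs a measurable structure, order the members of $\mathcal T(U)$ by their first vertices in a fixed enumeration of $\mathsf V$. For finite $K$ and $f\in L^2(\widehat{\mathbf P})$, put

$$(P_Kf)(U,T):=\mathbf E\big[f(U^K,T[U^K])\,\big|\,U,T\big].$$

Fix finite sets $K_n$ increasing to $\mathsf E$.

LEMMA 3.3. *If $\mathcal T$ is minimal, then $P_{K_n}f\to\widehat{\mathbf E}[f]$ in $L^2(\widehat{\mathbf P})$ for every $f\in L^2(\widehat{\mathbf P})$.*

PROOF. The pair $(U,U^K)$ is exchangeable. By stability and Lemma 3.1, the map $T\mapsto T[U^K]$ is a.s. a bijection from $\mathcal T(U)$ to $\mathcal T(U^K)$, with inverse $T'\mapsto T'[U]$. Hence $(U,T)$ and $(U^K,T[U^K])$ form an exchangeable pair, and $P_K$ is a self-adjoint contraction.

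If $K\subset L$, then resampling $K$ and then $L$ has the same effect in law as resampling $L$ alone. By the last assertion of Lemma 3.1, $P_KP_L=P_L$. Thus the $P_{K_n}$ are orthogonal projections with decreasing ranges. It follows that $P_{K_n}f$ converges in $L^2$ to a function $g$ satisfying $P_Kg=g$ for every finite $K$. Consequently,

$$\mathbf E\Big[\big(g(U^K,T[U^K])-g(U,T)\big)^2\Big]=2\|g\|^2-2\langle g,P_Kg\rangle=0.$$

For each real $a$, the subfamily $\{T\in\mathcal T(U);g(U,T)>a\}$ is therefore stable. By minimality, $g$ is a.s. constant. Its value is $\widehat{\mathbf E}[f]$ because each $P_{K_n}$ preserves expectations. □

THEOREM 3.4. *A finite minimal stable family has exactly one member.*

PROOF. Let $\mathcal T$ be such a family, with $k$ members, and let $W$ be the union of their vertex sets. Fix vertices $x,y$ and an integer $m$. Let $Q$ be an event of the form

$$Q=\{U(e)\in I_e\text{ for all }e\in K_m\},$$

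where each $I_e$ is a dyadic interval of length $2^{-m}$. Define

$$f_x(U,T):=\mathbf 1_Q(U)\mathbf 1_{\{x\in T\}},\qquad f_y(U,T):=\mathbf 1_Q(U)\mathbf 1_{\{y\in T\}}.$$

Let $n\ge m$ and condition on $(U,T)$. The event $U^{K_n}\in Q$ has conditional probability $\mathbf P[Q]$. Given this event as well, the new labels on $K_n$ are still independent. By Fubini's theorem, $U^{K_n}$ is a.s. regular for almost every $U$. Proposition 3.2 therefore gives

$$\mathbf P[Q]\;P_{K_n}(f_xf_y)\ge(P_{K_n}f_x)(P_{K_n}f_y)\qquad\widehat{\mathbf P}\text{-a.s.}$$

Integrate and let $n\to\infty$. By Lemma 3.3,

$$\mathbf P[Q]\;\widehat{\mathbf E}[f_xf_y]\ge\widehat{\mathbf E}[f_x]\,\widehat{\mathbf E}[f_y].$$

Since $T$ is uniform among $k$ trees,

$$\widehat{\mathbf E}[f_x]=\frac{\mathbf P[Q,\,x\in W]}{k},\qquad\widehat{\mathbf E}[f_xf_y]\le\frac{\mathbf P[Q,\,x\leftrightarrow y]}{k}.$$

We conclude that

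$$\mathbf P[x\leftrightarrow y\mid Q]\ge\frac1k\,\mathbf P[x\in W\mid Q]\,\mathbf P[y\in W\mid Q].\tag{3.1}$$

For each $m$, the events $Q$ form a finite partition. These partitions refine one another and generate the $\sigma$-field of $U$. Letting $m\to\infty$ in (3.1), Lévy's 0–1 law yields

$$\mathbf 1_{\{x\leftrightarrow y\}}\ge\frac1k\,\mathbf 1_{\{x\in W\}}\mathbf 1_{\{y\in W\}}\qquad\text{a.s.}$$

There are countably many pairs $x,y$, so a.s. all the vertices of $W$ lie in one tree. Hence $k=1$. □

PROOF OF THEOREM 1.2. The number of members is an a.s. constant $k$, which is finite by hypothesis. If $k\ge1$, choose a nonempty stable subfamily of least size. It is minimal, so by Theorem 3.4 it is a stable tree. The remaining members form a stable family of size $k-1$, and we conclude by induction. □

**4. Corollaries for transitive and planar graphs.** We first record what symmetry adds to Theorem 1.2.

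PROPOSITION 4.1. *Assume (1.1). Let $\mathcal T=\{T_1,\dots,T_k\}$ be as in Theorem 1.2, and suppose that $\mathcal T(\gamma U)=\gamma\mathcal T(U)$ a.s. for each $\gamma\in\mathrm{Aut}(G)$. Then there is a subgroup of index at most $k!$ under which every $T_i$ is equivariant. In particular, if the forest has finitely many trees, each of them is a virtually equivariant stable tree.*

PROOF. The event that two given stable trees coincide is a.s. unchanged by finite resampling, so it has probability 0 or 1. For each automorphism $\gamma$, the map $U\mapsto\gamma T_i(\gamma^{-1}U)$ is a stable tree belonging to $\mathcal T$. It therefore a.s. equals $T_j$ for one deterministic $j$. This defines an action of $\mathrm{Aut}(G)$ on $\{1,\dots,k\}$, and its kernel is the required subgroup. □

Now let $G$ be transitive and unimodular. Let $\langle X_j\rangle$ be simple random walk from a vertex $o$, independent of $U$. Lemma 4.2 of Lyons and Schramm [11] provides a measurable, automorphism-invariant function $\mathrm{freq}$ on vertex sets with the following property. In any invariant bond percolation independent of the walk, a.s. every cluster $C$ satisfies

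$$\lim_{n\to\infty}\frac1n\sum_{j<n}\mathbf 1_{\{X_j\in C\}}=\mathrm{freq}(C).\tag{4.1}$$

PROOF OF THEOREM 1.3. Condition (1.1) holds by Theorem 1.1 of [10]. For $\delta>0$, let $\mathcal T_\delta$ be the family of trees with frequency greater than $\delta$. It is equivariant and has at most $1/\delta$ members. The walk spends a vanishing fraction of its time in any finite set. Applying (4.1) to $\mathfrak F(U)$ and $\mathfrak F(U^K)$ thus shows that $T$ and $T[U^K]$ have the same frequency, so $\mathcal T_\delta$ is stable.

Suppose first that every $\mathcal T_\delta$ is a.s. empty. Then all the trees have frequency 0. There are infinitely many of them, since the frequencies in a finite partition of $\mathsf V$ sum to 1. By bounded convergence,

$$\frac1n\sum_{j<n}\mathbf P[o\leftrightarrow X_j]\to0,$$

and (b) holds.

Otherwise, Theorem 1.2 and Proposition 4.1, applied to a nonempty $\mathcal T_\delta$, give a virtually equivariant stable tree. The total number of trees is a.s. constant. If it is 1, then (a) holds, and if not, then (c) holds. □

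PROOF OF COROLLARY 1.4. A tree as in (c) is a virtually equivariant family that contains some trees but not all. Hence (a) or (b) holds. □

In the plane, Theorem 1.1 becomes a correlation inequality for a single branch of the tree.

COROLLARY 4.2. *Let $H$ be a finite connected plane graph with independent, a.s. distinct labels. Join two distinct vertices $a,b$ of its outer face by a fixed arc in that face. The set of bounded faces of $H$ enclosed by this arc and the minimal spanning tree path from $a$ to $b$ is positively associated.*

PROOF. The arc divides the outer face into a bounded and an unbounded part. Regard these as a red root and a blue root of the dual graph, and give each dual edge $e^\dagger$ the label $-U(e)$. By planar duality, the rooted minimal spanning forest consists of the duals of the edges missing from the minimal spanning tree of $H$. It cannot cross the closed curve formed by the arc and the tree path. The enclosed faces are therefore exactly the red ones, and Theorem 1.1 applies. □

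**5. Concluding remarks and questions.** The following example shows why Theorem 1.2 needs a correlation inequality.

EXAMPLE 5.1. Put independent fair signs on the edges of a fixed one-ended spanning tree of $\mathbb Z^2$. Declare two vertices equivalent if the product of the signs along the tree path between them is $+1$. There are a.s. two infinite classes, and changing finitely many signs changes each class by a finite set. Nevertheless, there is no stable choice $S$ of one class.

Indeed, $\mathbf 1_{\{x\in S\}}$ would have to flip whenever a sign on the ray from $x$ was flipped. Its conditional expectation given any finite set of signs would then be $1/2$, contrary to Lévy's 0–1 law. Theorem 3.4 shows that minimal spanning forests cannot behave in this way.

Without transitivity, the number of trees can be finite and greater than 1: Example 6.1 of [10] has exactly two. On a transitive graph, case (c) would mean that there is a preferred nonspanning tree, and that membership of a vertex in it can be predicted, with arbitrarily small error, from finitely many labels.

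QUESTION 5.2. On $\mathbb Z^d$, must a virtually equivariant stable tree be spanning?

By Theorem 1.3, a positive answer would settle Newman's question in every dimension.

QUESTION 5.3. For a finite network with independent continuous capacities, is the source side of the minimum cut positively associated? Theorem 1.1 is the corresponding statement in the limit of strong disorder.
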